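\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
\title[Polynomial solutions of the KZ equations modulo $p$]
{Polynomial solutions of the Knizhnik--Zamolodchikov equations for wreath products and their reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Felder and Veselov wrote the polynomial solutions of the Knizhnik--Zamolodchikov (KZ) equation of $S_N$ as iterated residues. We extend their formula to all irreducible representations of $G(r,1,N)$, which covers the Coxeter types $B$ and $D$, and evaluate its determinant. We then find all primes $p\nmid r$ modulo which a basis of solutions can be chosen to remain a fundamental system. For $S_N$, parameter $m$, and a Young diagram with largest hook $h$ other than a row or a column, the condition is that $m/q$ lies within $1/h$ of an integer for every power $q$ of $p$. As an application we decide, for all $p>N$, when the Hilbert series of the quasi-invariants of $S_N$ changes in characteristic $p$. The answer disproves a conjecture of Ren and Xu, but confirms its prediction for $p>mN$.
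\end{abstract}
\maketitle

\section{Introduction}
Let $G=G(r,1,N)$, $N\ge2$, be the group of monomial $N\times N$ matrices whose non-zero entries are $r$th roots of unity. Write $s_{ij}^\zeta$ for the reflection in the hyperplane $z_i=\zeta z_j$, and $s_{ij}=s_{ij}^1$. Let $\pi_{i,a}\in\C G$, $0\le a<r$, be the projector onto the vectors on which the scaling of $z_i$ by $\zeta$ acts as $\zeta^a$. The {\em KZ equation} for a function $\psi$ with values in a representation of $G$ is
\begin{equation}\label{KZ}
\partial_i\psi=\Big(m\sum_{j\ne i}\sum_{\zeta^r=1}\frac{s_{ij}^\zeta+1}{z_i-\zeta z_j}+\frac r{z_i}\sum_{a=0}^{r-1}k_a\pi_{i,a}\Big)\psi,\qquad i=1,\dots,N.
\end{equation}
We take integers $m\geq1$ and $k_a\ge0$, with $k_0=0$ if $r=1$. All solutions are then polynomials \cite{O,FV1}.

For $G=S_N$, Felder and Veselov \cite{FV2} derived from Matsuo's integrals \cite{M} a basis of solutions given by iterated residues, with integer coefficients. They found its determinant up to an unspecified constant. We improve their theorem in two ways. We prove it for all $r$, with the constant evaluated. We also determine exactly the primes modulo which there is a basis of solutions that does not degenerate.

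Here is the construction. The irreducible representations $W^\lambda$ of $G$ are labeled by $r$-tuples $\lambda=(\lambda^0,\dots,\lambda^{r-1})$ of Young diagrams with $N$ boxes in all. A box $b$ of $\lambda^a$ has {\em colour} $a(b)=a$ and content $c(b)$, which is its column number minus its row number in $\lambda^a$. Put
\[
\kappa(b)=k_{a(b)}+mc(b),\qquad d(\lambda)=r\Big(m\binom N2+\sum_{b\in\lambda}\kappa(b)\Big).
\]
Number all the rows $1,\dots,n$ from top to bottom, first those of $\lambda^0$, then those of $\lambda^1$, and so on. Let row $\rho$ have length $\ell_\rho$ and colour $a(\rho)$, and let $o_a$ be the number of rows of colour less than $a$. Set $\beta_0=0$ and
\[
\beta_\rho=k_a-a/r+mo_a,\qquad a=a(\rho).
\]
A {\em tabloid} is a map $I\colon\{1,\dots,N\}\to\{1,\dots,n\}$ taking each value $\rho$ exactly $\ell_\rho$ times. Let $M$ be the space with a basis $e_I$ labeled by tabloids. The group $S_N$ permutes this basis, and the scaling of $z_i$ by $\zeta$ multiplies $e_I$ by $\zeta^{a(I_i)}$. The module $M$ contains $W^\lambda$ exactly once. We identify a standard tableau $T$ with the tabloid recording its rows.

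Put $x_i=z_i^r$. For a tabloid $J$ let $S_s=\{j:J_j>s\}$. Introduce variables $t_s^j$ for $s\geq1$, $j\in S_s$, and put $t_0^j=x_j$. Define
\begin{gather*}
\Phi=\prod_{s\ge0}\ \prod_{\substack{i,j\in S_s\\ i<j}}(t_s^i-t_s^j)^2\prod_{s\ge1}\ \prod_{\substack{j\in S_s\\ i\in S_{s-1}}}(t_s^j-t_{s-1}^i)^{-1},\qquad
\Theta=\prod_{s\ge0}\prod_{j\in S_s}(t_s^j)^{\beta_{s+1}-\beta_s},\\
\omega_J=\prod_{j=1}^Nz_j^{a(J_j)}\cdot\Theta\,\Phi^m\prod_{s\ge1}\prod_{j\in S_s}\frac{dt_s^j}{2\pi \mathrm i\,(t_s^j-t_{s-1}^j)}.
\end{gather*}
Let $I$ be another tabloid. To each family $\gamma$ of bijections $\gamma_s\colon S_s\to\{i:I_i>s\}$, $s\ge1$, we attach the product $\Gamma_\gamma$ of the anti-clockwise circles $|t_s^j-x_{\gamma_s(j)}|=s\epsilon$, with $\epsilon$ small. Near $x_i$ we use the branch of $t^{1/r}$ that is close to $z_i$. Set
\begin{equation}\label{int}
\Psi_{J,I}(z)=\sum_\gamma\int_{\Gamma_\gamma}\omega_J,\qquad \psi_I=\sum_J\Psi_{J,I}\,e_J.
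\end{equation}
For $r=1$ we have $\Theta=1$, and up to sign these are the integrals of \cite{FV2}.

Two more pieces of notation describe the determinant. Let $d_+$ be the dimension of the fixed space of $s_{12}$ in $W^\lambda$, let $d_0$ be the trace of $\sum_ak_a\pi_{1,a}$ on $W^\lambda$, and put
\[
\Delta=\prod_{i<j}(x_i-x_j)^{2md_+}\prod_ix_i^{d_0}.
\]
For a standard tableau $T$ let $b_i$ be the box containing $i$. Let $b_{i,\sigma}$ be the leftmost cell of row $\sigma$ that is not occupied by $1,\dots,i$; it may lie just outside $\lambda$. With $\tilde\kappa(b)=\kappa(b)-a(b)/r$, put
\begin{equation}\label{CT}
C_T=\prod_{i=1}^N\ \prod_{\sigma<T_i}\binom{\tilde\kappa(b_i)-\tilde\kappa(b_{i,\sigma})+m}{m}.
\end{equation}
If row $\sigma$ has the colour of $b_i$, the factor is $\pm\binom{mh'-1}{m}$. Here $h'\ge2$ is the hook length of the cell above $b_i$ in row $\sigma$, taken in the diagram filled by $1,\dots,i$. In all other factors the upper entry is not an integer. Thus $C_T\neq0$.

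\begin{thm}\label{t-formula}
The functions $\psi_I$ are solutions of \eqref{KZ} with values in $W^\lambda$. Their components are homogeneous polynomials of degree $d(\lambda)$ with coefficients in $\Z[1/r]$. As $T,T'$ run over the standard tableaux,
\begin{equation}\label{det}
\det(\Psi_{T',T})=\pm\Delta\prod_TC_T .
\end{equation}
In particular, the $\psi_T$ form a basis of the space of solutions.
\end{thm}

The case $r=2$ is the Coxeter group $B_N$ with both of its multiplicities. If all $k_a$ vanish, \eqref{KZ} is the KZ equation of $G(r,r,N)$. Every irreducible representation of that group is a summand of some $W^\lambda$, so type $D_N$ is covered too. Negative parameters reduce to ours. Multiplying $\psi$ by a power of $\prod x_i$ shifts all the $k_a$. As in \cite{FV2}, multiplying by $\prod_{i<j}(x_i-x_j)^{-2m}$ and twisting by the sign of the underlying permutation changes $m$ to $-m$.

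Formula \eqref{det} tells us modulo which primes this particular basis degenerates. A different basis may do better, so we make an intrinsic definition. Let $p\nmid r$ be a prime. A {\em stable lattice} is a $\Z_{(p)}$-lattice in the rational form of $W^\lambda$ that is preserved by $S_N$ and by all $\pi_{i,a}$. We say that \eqref{KZ} has {\em good reduction} at $p$ if, for some stable lattice $L$, some basis of solutions has coefficients in $L$ and remains linearly independent over $\F_p(z)$ modulo $pL$. Equivalently, its determinant in a basis of $L$ is a unit multiple of $\Delta$.

Throughout, $q$ runs over $p,p^2,p^3,\dots$. For $\theta\in\Z_{(p)}$ let $\|\theta\|_q$ be the least absolute value of an integer congruent to $\theta$ modulo $q$. Call two boxes {\em incomparable} if standard tableaux can number them in either order. For such boxes put
\[
\theta(b,b')=\kappa(b)-\kappa(b')+\Big\{\frac{a(b')-a(b)}r\Big\},
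\]
where $\{\cdot\}$ is the fractional part.

\begin{thm}\label{t-good}
Let $p\nmid r$ be a prime.
\begin{enumerate}
\item[(i)] The KZ equation with values in $W^\lambda$ has good reduction at $p$ if and only if $\|\theta(b,b')\|_q\ge\|m\|_q$ for all $q$ and all ordered pairs of incomparable boxes.
\item[(ii)] Let $G=S_N$, let $\lambda$ be neither a row nor a column, and let $h$ be its largest hook length. The reduction is good if and only if
\[
\|m\|_q\le q/h\qquad\text{for all }q=p,p^2,p^3,\dots
\]
\item[(iii)] Suppose that the reduction is good and that $p$ exceeds all hook lengths of $\lambda$. Then for any fixed standard tableau $S$ the solutions $\psi_T/C_S$ have $p$-integral coefficients and are linearly independent over $\F_p(z)$ modulo $p$.
\end{enumerate}
\end{thm}

Thus in case (ii) the primes $p\geq hm$ are good, while the primes $p<h$ and $2m\le p<hm$ are bad. Polynomial solutions of KZ equations modulo $p$ were introduced by Schechtman and Varchenko \cite{SV2}. The closest results we know concern one-dimensional integrals, that is, the reflection representation. They are Varchenko's determinant formula under ample reduction \cite{V}, and the description of all solutions by Varchenko and Vologodsky \cite{VV}.

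Our method also applies to the ring $Q_m(\F)$ of {\em quasi-invariants}. These are the $f\in\F[z_1,\dots,z_N]$ for which every $f-s_{ij}f$ is divisible by $(z_i-z_j)^{2m+1}$.

\begin{thm}\label{t-RX}
Let $p>N\ge3$. The Hilbert series of $Q_m(\F_p)$ and $Q_m(\C)$ differ if and only if there are a power $q$ of $p$ and an integer $l\ge0$ with
\begin{equation}\label{RX}
q\Big(l+\frac1N\Big)\le m\quad\text{and}\quad m+1\le q\Big(l+1-\frac1N\Big).
\end{equation}
\end{thm}

Ren and Xu \cite[Section 2]{RX} proved that the two series differ if
\begin{equation}\label{RXold}
\frac{mN(N-2)+\binom N2}{N(N-2)l+\binom N2-1}\le p^s\le\frac{mN}{Nl+1}\quad\text{for some }s,l\ge0.
\end{equation}
They conjectured the converse, and in particular that the series agree for $p>mN$. The conjecture was proved for $N=3$ by Wang \cite{W1} and by Wang and Yee \cite{WY}. Wang \cite{W2} has recently solved the analogous problem for dihedral groups. Theorem \ref{t-RX} proves the statement about $p>mN$ for all $N$. It also shows that the conjecture is false: for $N=m=4$ and $p=7$, condition \eqref{RX} holds and \eqref{RXold} does not.

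All three theorems rest on one extremal argument, which reduces a question in $N$ variables to Pad\'e approximation in one variable (Section 2). The vector-valued quasi-invariants used there are those of Berest and Chalykh \cite{BC}. Our integrand is of the Schechtman--Varchenko type \cite{SV1}, with an extra singular point at the origin. This is suggested by the link between $G(r,1,N)$ and degenerate affine Hecke algebras found by Dunkl and Opdam \cite{DO}. The proof of Theorem \ref{t-formula} does not use the results of \cite{M,SV1,FV2}.

Three questions are left open. We have no formula like \eqref{int} for the exceptional Coxeter groups. At the bad primes we do not determine the exact power of $p$ dividing all the $\psi_T$. Finally, Theorem \ref{t-RX} does not treat $p\le N$.

\section{Quasi-invariant maps and their leading terms}
In this section $R$ is $\Q$ or $\Z_{(p)}$ with $p\nmid r$, and $\F$ is its residue field.

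\subsection{A Pad\'e determinant}
For $\theta\in R$ we regard $y^\theta$ as the binomial series in $y-1$ over $\F$. Put
\[
P(\theta)=\prod_{i,j=1}^m\frac{\theta+i-j}{m+i-j},\qquad\text{so that }P(-\theta)=\pm P(\theta).
\]

\begin{lemma}\label{l-pade}\
\begin{enumerate}
\item[(i)] There is a non-zero pair $f,f_1\in\F[y]$ of degrees less than $m$ with $y^\theta f+f_1\equiv0 \bmod (y-1)^{2m}$ if and only if $P(\theta)=0$ in $\F$.
\item[(ii)] If $\theta\in\Z_{(p)}$ and $P(\theta)\ne0$, then $v_p(P(\theta))=\sum_q\max(0,\|m\|_q-\|\theta\|_q)$.
\item[(iii)] Let $h\ge3$. Then $\|dm\|_q\ge\|m\|_q$ for all $2\le d<h$ if and only if $\|m\|_q\le q/h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The coefficients of $(y-1)^m,\dots,(y-1)^{2m-1}$ in $y^\theta f$ must vanish. This linear system for $f$ has determinant $\det\big(\binom\theta{m+i-j}\big)_{i,j=1}^m$. It equals $P(\theta)$ by the dual Jacobi--Trudi identity and the hook-content formula for the square diagram \cite[I.3]{Mac}.

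(ii) Let $n_q(\theta)$ count the pairs $(i,j)$ with $\theta+i-j\equiv0\bmod q$. Then $v_p(P(\theta))=\sum_q(n_q(\theta)-n_q(m))$. Consider the function on $\Z/q$ counting the elements of $\{1,\dots,m\}$ in each class. It is a constant plus or minus the indicator function of an arc of $\|m\|_q\le q/2$ classes. So, up to a summand independent of $\theta$, the number $n_q(\theta)$ is the size of the overlap of this arc with its shift by $\theta$. That size is $\max(0,\|m\|_q-\|\theta\|_q)$, and it vanishes for $\theta=m$.

(iii) Put $y=\|m\|_q/q\le1/2$. If $y\le1/h$, then $y\le dy\le1-y$ for all the $d$ in question. If $y>1/h$, take the least $d$ with $(d+1)y>1$. Then $2\le d<h$ and $0\le1-dy<y$.
\end{proof}

Call $R$ {\em admissible} for $\lambda$ if $P(\theta(b,b'))$ is a unit of $R$ for all incomparable $b,b'$. For such boxes, $\theta(b,b')$ is either not an integer or at least $2m$ in absolute value. So $\Q$ is always admissible. By Lemma \ref{l-pade}(ii), $\Z_{(p)}$ is admissible exactly when the condition of Theorem \ref{t-good}(i) holds.

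Suppose that $\lambda^a$ is neither a row nor a column, and has largest hook length $h$. The differences $c(b)-c(b')$ over its incomparable boxes are then exactly the $d$ with $2\le|d|<h$. By Lemma \ref{l-pade}(iii), part (ii) of Theorem \ref{t-good} therefore follows from part (i). Admissibility of $\Z_{(p)}$ also forces $p\ge h$, because $\|m\|_q\ge q/p$ for $q=p^{v_p(m)+1}$.

\subsection{Quasi-invariant maps}
A {\em $G$-module over $R$} is an $R$-module with an action of $S_N$ and a grading by colour vectors in $(\Z/r)^N$, the grading being permuted by $S_N$. For complex vector spaces this is the same as a representation of $G$.

We use Young's seminormal basis $v_T$ of $W^\lambda$, obtained by induction from the symmetric groups (see \cite{JK,OV}). The vector $v_T$ has colour $(a(b_1),\dots,a(b_N))$. Let $s=s_{i,i+1}$, $b=b_i$ and $b'=b_{i+1}$. Then $sv_T=v_T$ if $b,b'$ are in the same row, and $sv_T=-v_T$ if they are in the same column of one diagram. Otherwise $T'=sT$ is standard. If $a(b)\ne a(b')$, then $sv_T=v_{T'}$. If $a(b)=a(b')$, we name the two tableaux so that $d=c(b)-c(b')>0$, and then
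\[
sv_T=v_{T'}-d^{-1}v_T,\qquad sv_{T'}=(1-d^{-2})v_T+d^{-1}v_{T'}.
\]
For admissible $R$ these $d$ are units, so $\Lambda=\bigoplus_TRv_T$ is a $G$-module over $R$.

Let $X$ be a $G$-module and let $F\colon\Lambda\to X[z_1,\dots,z_N]$ be $R$-linear. We call $F$ {\em equivariant} if two conditions hold. First, $F(gz)g=gF(z)$ for $g\in S_N$. Second, if $v$ has colour $\mathbf a$, the coefficient of $z^e$ in $Fv$ has colour $\mathbf a+e$. We call $F$ {\em quasi-invariant} if
\begin{itemize}
\item[(Q1)] $Fv$ is divisible by $(z_i-z_j)^{2m}$ whenever $s_{ij}v=v$;
\item[(Q2)] $Fv$ is divisible by $z_i^{rk_a}$ whenever $v$ has colour $a$ in position $i$.
\end{itemize}
To a standard tableau we attach the exponent vector
\[
\eta_T(i)=r\big(m(i-1)+\kappa(b_i)\big),\qquad\text{so that }\sum_i\eta_T(i)=d(\lambda).
\]
A {\em term} of $F$ is a pair $(T,e)$ such that $z^e$ occurs in $Fv_T$. Its {\em excess} is $u=e-\eta_T$.

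\subsection{Two variables}
Fix $i$ and $T$, and put $s=s_{i,i+1}$. Let $E$ be the $R$-span of $v_T$ and, if $T'=sT$ is standard, of $v_{T'}$. The vectors $\eta_T$ and $\eta_{T'}$ agree outside positions $i,i+1$, and they have the same sum.

Consider an $R$-linear map $g\colon E\to\F[z_i,z_{i+1}]$ that is homogeneous of degree $\eta_T(i)+\eta_T(i+1)+U$ and satisfies (Q1) for $s$. Call $g$ {\em pure} if there is a class $\alpha\in\Z/r$ with the following property: for $v$ of colour $a$ in position $i$, all exponents of $z_i$ in $g(v)$ lie in $\alpha-a$. Define
\[
g^*(v)(z_i,z_{i+1})=g(sv)(z_{i+1},z_i),\qquad \ord g=\min_{v_S\in E}\big(\ord_{z_i}g(v_S)-\eta_S(i)\big).
\]

\begin{lemma}\label{l-two}
If $R$ is admissible and $g\ne0$ is pure, then $\ord g+\ord g^*\le U$.
\end{lemma}

\begin{proof}
Put $j=\ord g$, $j^*=\ord g^*$ and $\eta=\eta_T(i)$. Set $z_i=\xi$, $z_{i+1}=1$ and $y=\xi^r$.

If $b,b'$ are in the same column, then $\eta_T(i+1)=\eta$. The exponents of $\xi$ in $g(v_T)$ lie in $[\eta+j,\eta+U-j^*]$, which gives the claim. If they are in the same row, then $\eta_T(i+1)=\eta+2rm$, and the exponents lie in $[\eta+j,\eta+2rm+U-j^*]$. By (Q1) and purity, $g(v_T)$ is divisible by $(y-1)^{2m}$, and the claim follows again.

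Now let $E$ have rank two, with the naming convention above. Put $v=v_T$ and $\eta'=\eta_{T'}(i)$. The vectors $v,sv$ form a basis of $E$, and $g$ has degree $\eta+\eta'+rm+U$. Either $sv=v_{T'}$ or $\eta>\eta'$. In both cases the exponents of $\xi$ in $g(v)$ and $g(sv)$ lie respectively in
\begin{equation}\label{windows}
[\eta+j,\ \eta+rm+U-j^*]\quad\text{and}\quad[\eta'+j,\ \eta'+rm+U-j^*].
\end{equation}
Suppose that $j+j^*>U$. Each interval then contains at most $rm$ integers. By purity,
\[
g(v)=\xi^{\eta+j+\varepsilon}f(y),\qquad g(sv)=\xi^{\eta'+j+\varepsilon'}f_1(y),
\]
where $\deg f,\deg f_1<m$, $0\le\varepsilon,\varepsilon'<r$ and $\varepsilon-\varepsilon'\equiv a(b')-a(b)\bmod r$. Condition (Q1) for $v+sv$ gives $y^\theta f+f_1\equiv0\bmod(y-1)^{2m}$ with $\theta=(\eta-\eta'+\varepsilon-\varepsilon')/r$. This $\theta$ is either $\theta(b,b')$ or $-\theta(b',b)$. By Lemma \ref{l-pade}(i) we get $g=0$, a contradiction.
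\end{proof}

\begin{proposition}\label{p-lead}
Let $R$ be admissible and let $X$ be a $G$-module that is a vector space over $\F$. Let $F\colon\Lambda\to X[z]$ be non-zero, homogeneous, equivariant and quasi-invariant. If $w_1<\dots<w_N$ are real, then every term of $F$ maximizing $\langle w,u\rangle$ satisfies
\[
0\le u_1\le\dots\le u_N .
\]
Hence $\deg F\ge d(\lambda)$. If $\deg F=d(\lambda)$, these maximizing terms have $u=0$, and all terms satisfy $\langle w,u\rangle\le0$ for every non-decreasing $w$.
\end{proposition}

\begin{proof}
Let $(T,e)$ be a maximizing term. By (Q2) we have $u_1\ge0$. Fix $i$, and let $\tilde g\colon E\to X[z_i,z_{i+1}]$ be the coefficient of $\prod_{l\ne i,i+1}z_l^{e_l}$ in $F|_E$. All terms of $\tilde g$ have the same value $U$ of $u_i+u_{i+1}$, and $(T,e)$ has the least $u_i$ among them. By equivariance $\tilde g^*=s\tilde g$, so $\tilde g^*$ has the same terms as $\tilde g$.

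Choose a linear functional on $X$ that is supported on one colour and does not kill the coefficient of $(T,e)$. Applying it to $\tilde g$ gives a pure $g\neq0$ with $\ord g\ge u_i$ and $\ord g^*\ge u_i$. Lemma \ref{l-two} yields $2u_i\le U$, that is, $u_i\le u_{i+1}$. The remaining claims follow from $\sum u_i=\deg F-d(\lambda)$ and continuity in $w$.
\end{proof}

\section{Integral representation of solutions}
We regard \eqref{int} as the linear map $\Psi\colon e_I\mapsto\psi_I$.

\subsection{Quasi-invariance of the integrals}
\begin{lemma}\label{l-quasi}
The $\Psi_{J,I}$ are polynomials over $\Z[1/r]$, homogeneous of degree $d(\lambda)$. The map $\Psi\colon M\to M[z]$ is equivariant and satisfies {\rm(Q1)} and {\rm(Q2)}.
\end{lemma}

\begin{proof}
On $\Gamma_\gamma$ there is one variable of each level $s<I_i$ near $x_i$. We call these variables the {\em cluster} of $i$. Take the differences of consecutive variables in each cluster as new coordinates. The integral becomes a coefficient of a Laurent expansion in them. Binomial coefficients with upper entry in $\Z[1/r]$ lie in $\Z[1/r]$, so
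\[
\Psi_{J,I}\in\Z[1/r][z_i^{\pm1},(x_i-x_j)^{-1}].
\]
No negative powers of $z_i$ arise if $r=1$. Permuting the indices permutes the integrals, and $z_i\mapsto\zeta z_i$ multiplies $\Psi_{J,I}$ by $\zeta^{a(J_i)-a(I_i)}$. This is equivariance. Counting factors gives
\[
\deg\Phi=\binom N2+\sum_\rho\Big(\binom{\ell_\rho+1}2-\rho\ell_\rho\Big),\qquad\deg\Theta=\sum_\rho\beta_\rho\ell_\rho,
\]
so the degree in $z$ is $d(\lambda)$. It remains to study $\Psi$ along $z_i=0$ and $z_i=z_j$. Once there are no poles, Gauss's lemma shows that the coefficients lie in $\Z[1/r]$.

{\em The hyperplane $z_i=0$, for $r>1$.} Put $a=a(I_i)$ and $o=o_a$. Let $z_i\to0$, the other coordinates being fixed and generic. In the cluster of $i$, give the circles of levels $s\le o$ the radii $s\epsilon|x_i|$. The variables of levels $s>o$ in this cluster have exponent $0$ in $\Theta$. Their circles can therefore be enlarged to the fixed circles $|t|=s\epsilon$. Then
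\[
\Theta\Phi^m=O(|x_i|^{\beta_{o+1}-mo})=O(|z_i|^{rk_a-a}),
\]
and each factor $dt_s^j/(t_s^j-t_{s-1}^j)$ is bounded. One of these factors is $O(|x_i|)$ unless the variables of levels $1,\dots,o$ in the cluster are $t_1^i,\dots,t_o^i$. That requires $J_i>o$, which means $a(J_i)\ge a$. Including the prefactor $z_i^{a(J_i)}$, we obtain $\Psi_{J,I}=O(|z_i|^{rk_a})$ in both cases.

{\em The hyperplane $z_i=z_j$.} Fix $J$ and integrate from the highest level down. Let $y=(y_i)_{i\in S_s}$ be the variables of level $s$. Let $K\colon S_s\to\{s+1,\dots,n\}$ take each value $\rho$ exactly $\ell_\rho$ times. Define recursively
\begin{multline*}
f_s(y;K)=\prod_{i<j}(y_i-y_j)^{2m}\prod_iy_i^{\beta_{s+1}-\beta_s}\\
\times\sum_\gamma\res_{t_j=y_{\gamma(j)}}f_{s+1}(t;K\circ\gamma)\prod_{j\in S_{s+1}}\Big((t_j-y_j)^{-1}\prod_{i\in S_s}(t_j-y_i)^{-m}\Big).
\end{multline*}
Here $\gamma$ runs over the bijections $S_{s+1}\to\{i\in S_s:K_i>s+1\}$, and for $s=n-1$ the second line is $1$. Then $\Psi_{J,I}=\prod_j z_j^{a(J_j)}f_0(x;I)$.

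We prove the following by descending induction on $s$. Near a generic point of $y_i=y_j$, with the same branch for both variables, $f_s(y;K)$ is holomorphic, and
\[
f_s(y;K)+f_s(y;K\circ s_{ij})\equiv0\mod(y_i-y_j)^{2m}.
\]
For $s=0$ this gives the absence of poles and (Q1). For $s=n-1$ it is clear.

Call the two close points $y_1,y_2$, and put $\delta=y_1-y_2$. The prefactor is $\delta^{2m}$ times a holomorphic function. Residues at the other points preserve holomorphy and the congruences supplied by induction, so we suppress them. Write $\res_1,\res_2$ for the residues at $y_1,y_2$, and $\res_\bullet$ for their sum. In each variable $t$ the kernel has poles of order $m$ at $y_1$ and $y_2$, and at most one of these orders is raised to $m+1$. Hence, on the kernel times a holomorphic function, the operations $\res_\bullet$, $\delta^{2m}\res_1$ and $\delta^{2m}\res_2$ all give holomorphic results.

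If $K_1=K_2=s+1$, no residue is taken at $y_1$ or $y_2$, and the claim is clear. If exactly one of $K_1,K_2$ exceeds $s+1$, then the terms for $K$ and $K\circ s_{12}$ pair off as $\delta^{2m}\res_1$ and $\delta^{2m}\res_2$ of the same function. Their sum is $\delta^{2m}\res_\bullet$ of it, and the claim follows.

Suppose that both exceed $s+1$. Fix the two variables $t,t'$ sent to $y_1,y_2$, and fix the rest of $\gamma$. Let $\mathcal K$ be the kernel, and let $\varphi,\varphi'$ be the values of $f_{s+1}$ for the two assignments. Write $\res_{12}$ for $\res_1$ in $t$ and $\res_2$ in $t'$, and similarly for the other combinations. Apart from the prefactor, the contributions to $K$ and to $K\circ s_{12}$ are
\[
A=\res_{12}\mathcal K\varphi+\res_{21}\mathcal K\varphi',\qquad A'=\res_{12}\mathcal K\varphi'+\res_{21}\mathcal K\varphi.
\]
By induction, $\varphi+\varphi'$ is divisible by $(t-t')^{2m}$. At $t=t'=y_1$ the two pole orders of $\mathcal K$ add up to at most $2m+1$. So every monomial in the Laurent expansion of $\mathcal K(\varphi+\varphi')$ there has total degree at least $-1$, and its $\res_{11}$ vanishes. The same holds for $\res_{22}$. Therefore
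\[
A=(\res_{1\bullet}-\res_{\bullet1})\mathcal K\varphi+\res_{\bullet1}\mathcal K(\varphi+\varphi'),\qquad A+A'=\res_{\bullet\bullet}\mathcal K(\varphi+\varphi').
\]
Thus $\delta^{2m}A$ and $A+A'$ are holomorphic, as required.
\end{proof}

\subsection{The KZ equation}
Write \eqref{KZ} as $d\psi=\sum_HA_H\psi\,d\log\alpha_H$, where $H=\{\alpha_H=0\}$ runs over the reflection hyperplanes. By Frobenius' content formula, the central element $\sum A_H$ acts on $W^\mu$ as $d(\mu)$. By Young's rule, every constituent $W^\mu\ne W^\lambda$ of $M$ has $|\mu^a|=|\lambda^a|$ and $\mu^a\trianglerighteq\lambda^a$ for all $a$. Hence $d(\mu)>d(\lambda)$. Proposition \ref{p-lead} with $R=\Q$ shows that $\Psi$ vanishes on all these constituents.

On $W^\lambda$ consider the map
\[
F=d\Psi-\sum_HA_H\Psi\,d\log\alpha_H,
\]
with values in $(\C^N)^*\otimes M$. It is equivariant and homogeneous of degree $d(\lambda)-1$. We check, as for Dunkl operators in \cite{BC}, that it is polynomial and quasi-invariant.

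Fix $H$, with pointwise stabilizer $G_H$. By Lemma \ref{l-quasi}, there is a polynomial map $Y$ such that $\Psi v=\alpha_H^\nu Yv$ whenever $A_Hv=\nu v$. All eigenvalues $\nu$ are multiples of $|G_H|$, so $Y$ is $G_H$-equivariant. Hence $Y(z)$ commutes with $A_H\in\C G_H$ for $z\in H$. It follows that
\[
\alpha_H^{-\nu}Fv=(dY)v+(YA_H-A_HY)v\,d\log\alpha_H-\sum_{H'\ne H}A_{H'}Yv\,d\log\alpha_{H'}
\]
has no pole along $H$. So $F$ is polynomial and quasi-invariant, and $F=0$ by Proposition \ref{p-lead}.

Thus all the $\psi_I$ solve \eqref{KZ}. Euler's identity gives $\sum A_H\psi_I=d(\lambda)\psi_I$, so they take values in $W^\lambda$.

\subsection{Completeness and the determinant}
By Liouville's formula, $\det(\Psi_{T',T})$ is a constant multiple of $\Delta$. We find the constant in the limit $x_i/x_{i+1}\to0$, extending the computation made for one tableau in \cite{FV2}.

Give the circles in the cluster of $i$ the radii $s\epsilon|x_i|$. In each factor of $\Phi$ that joins two clusters, keep only the larger variable. Let $i$ lie in row $\rho$ of $T$, let $\mu_\sigma$ be the number of entries less than $i$ in row $\sigma$, and put $B_0=0$, $B_\sigma=\beta_\sigma+m\mu_\sigma$. Then $\Theta\Phi^m$ is asymptotic to the product over $i$ of
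\begin{equation}\label{cluster}
\pm x_i^{m(i-1)}\prod_{s=0}^{\rho-1}t_s^{B_{s+1}-B_s}\prod_{s=1}^{\rho-1}(t_s-t_{s-1})^{-m},
\end{equation}
where $t_0=x_i,t_1,\dots,t_{\rho-1}$ is the cluster of $i$. We have $B_\sigma-m(\sigma-1)=\tilde\kappa(b_{i,\sigma})$ for $\sigma<\rho$, and $B_\rho-m(\rho-1)=\tilde\kappa(b_i)$. So \eqref{cluster} has degree $m(i-1)+\tilde\kappa(b_i)$, and
\[
\Psi_{J,T}=\prod_jz_j^{a(J_j)-a(T_j)}\cdot z^{\eta_T}\,(C_{J,T}+o(1))
\]
for some constants $C_{J,T}$. The first product cancels in the determinant.

The factor $dt_s^j/(t_s^j-t_{s-1}^j)$ tends to zero if $\gamma_s(j)<\gamma_{s-1}(j)$, where $\gamma_0=\mathrm{id}$. So only families with $\gamma_s(j)\ge j$ for all $s,j$ contribute to $C_{J,T}$. For such a family $\sum jJ_j\le\sum jT_j$, with equality only if $J=T$ and all $\gamma_s$ are identities. Hence the matrix $(C_{T',T})$ is triangular.

To find its diagonal entries, multiply \eqref{cluster} by $\prod_s(t_s-t_{s-1})^{-1}$. Then apply
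\[
\res_{t_s=t_{s-1}}t_s^B(t_s-t_{s-1})^{-m-1}=\binom Bm t_{s-1}^{B-m}
\]
for $s=\rho-1,\dots,1$. At step $s$ the exponent is
\[
B=B_\rho-B_s-m(\rho-1-s)=\tilde\kappa(b_i)-\tilde\kappa(b_{i,s})+m .
\]
Thus $C_{T,T}=\pm C_T$. The leading coefficient of $\Delta$ is $\pm1$, so \eqref{det} follows, and Theorem \ref{t-formula} is proved. We note for later use that the leading monomial of $\Delta$ is $\prod_Tz^{\eta_T}$, and that $\pm C_T$ is a coefficient of $\Psi_{T,T}$.

\medskip\noindent{\bf Example.}
Take $B_2$ with $\lambda=((1),(1))$, $m=1$ and $k_0=k_1=0$. Then
\[
\psi_{12}=-\tfrac12(z_1^2+z_2^2)e_{12}+z_1z_2e_{21},\qquad\psi_{21}=z_1z_2e_{12}-\tfrac12(z_1^2+z_2^2)e_{21}.
\]
The determinant is $\frac14(z_1^2-z_2^2)^2$, in agreement with $C_{12}=-\frac12$ and $C_{21}=\frac12$.

\section{Reduction modulo $p$}
Let $R=\Z_{(p)}$. By Theorem \ref{t-formula}, the map $\Psi$ identifies $W^\lambda$ with the space of solutions, over $\Q$. For given $i$ and $T$, let $\tilde g$ be the coefficient of $\prod_{l\ne i,i+1}z_l^{\eta_T(l)}$ in $\Psi|_E$. It has $U=0$. Proposition \ref{p-lead}, applied over $\Q$, gives
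\begin{equation}\label{ord0}
\ord\tilde g=\ord\tilde g^*\ge0.
\end{equation}

\subsection{Sufficiency}
Suppose that $R$ is admissible. Let $L$ be the $R$-span of all coefficients of all the $\Psi v_T$. It is a stable lattice, by equivariance. Let $c_T$ be the coefficient of $z^{\eta_T}$ in $\Psi v_T$, and let $L_0\subset L$ be the span of the $c_T$.

We first show that $L_0$ is a $G$-module. It is graded, since each $c_T$ has a definite colour. Fix $i$ and $T$. Let $X'$ be the span of the coefficients of $\tilde g(E)$; it is graded and stable under $s_{i,i+1}$. Let $X''\subset X'$ be the span of the $c_S$ with $v_S\in E$. If $X''\ne X'$, there is a non-zero functional $X'\to\F_p$ that is supported on one colour and kills $X''$. It turns $\tilde g$ into a pure $g\neq0$ with $U=0$, $\ord g\ge1$ and $\ord g^*\ge0$. This contradicts Lemma \ref{l-two}. Hence $s_{i,i+1}c_T\in X''\subset L_0$.

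Suppose now that $L_0\ne L$. Then $\Psi$ induces a non-zero, equivariant, quasi-invariant map of degree $d(\lambda)$ with values in $X=L/(L_0+pL)$. It has no term of excess $0$, contrary to Proposition \ref{p-lead} over $\F_p$. So $L_0=L$, and the $c_T$ form a basis of $L$.

For strictly increasing $w$, the part of $\Psi v_T$ of top $w$-degree is $c_Tz^{\eta_T}$, by Proposition \ref{p-lead} over $\Q$. So the determinant of the solutions $\Psi v_T$ in the basis $c_T$ is $\pm\Delta$. The reduction is good.

\subsection{Necessity}
Suppose that the reduction is good for a stable lattice $L$, and that $P(\theta(b,b'))\equiv0\bmod p$ for some incomparable $b,b'$. Choose a standard $T$ with $i$ in $b$ and $i+1$ in $b'$, for some $i$. If the colours agree, we may assume that $c(b)>c(b')$, since $P$ is even up to sign. Let $L'$ be the lattice of those $v$ for which $\Psi v$ has coefficients in $L$. It is stable, and any basis of it gives a determinant that is a unit multiple of $\Delta$.

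Choose $w_1<\dots<w_i=w_{i+1}<\dots<w_N$ whose distinct values are linearly independent over $\Q$. Decompose $L'$ according to the colours in the positions other than $i,i+1$. Filter each summand by assigning to $v_S$ the level $\langle w,\eta_S\rangle$, and choose a basis adapted to the filtrations. By Proposition \ref{p-lead}, the solution attached to a basis vector of level $\nu$ has $w$-degree at most $\nu$. Its part of degree $\nu$ depends only on the class of the vector in the graded quotient. The levels add up to the $w$-degree of $\Delta$. So the determinant of these top parts is the top part of a unit multiple of $\Delta$. Hence the top parts are linearly independent over $\F_p(z)$ modulo $pL$.

The addable boxes of a given colour have distinct contents, and so do the removable ones. Therefore the colours and the $\eta_S(l)$ for $l\ne i,i+1$ determine $S$ up to $s=s_{i,i+1}$. It follows that one graded quotient is a lattice $E_1$ in the plane spanned by $v_T$ and $v_{sT}$, stable under $s$ and the colour projectors. On it the top part of $\Psi$ is a monomial times $\tilde g$. Thus $\tilde g$ maps $E_1$ into $L[z_i,z_{i+1}]$ and has rank two modulo $p$.

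Let $v$ be a multiple of $v_T$ that is primitive in $E_1$. We use the notation of the proof of Lemma \ref{l-two}. By \eqref{windows} and \eqref{ord0}, the exponents of $\xi$ in $\tilde g(v)$ and $\tilde g(sv)$ lie in
\[
[\eta,\eta+rm]\quad\text{and}\quad[\eta',\eta'+rm].
\]
The vectors $v,sv$ are independent modulo $p$. If the colours of $b,b'$ differ, this is clear. If they agree, the two intervals are disjoint, and both polynomials are non-zero modulo $p$. So $v,sv$ is a basis of $E_1$.

By Lemma \ref{l-pade}(i) there is a non-zero pair over $\F_p$,
\[
H=\xi^{\eta+\varepsilon}f(y),\qquad H'=\xi^{\eta'}f_1(y),\qquad\varepsilon=r\{(a(b')-a(b))/r\},
\]
with $\deg f,\deg f_1<m$ and $H+H'\equiv0\bmod(\xi-1)^{2m}$. Let $g$ be any coordinate of $\tilde g$ modulo $p$ in a graded basis of $L$. Then $g$ is pure, and the polynomial
\[
Hg(sv)-H'g(v)=H\,g(v+sv)-(H+H')\,g(v)
\]
is divisible by $(\xi-1)^{2m}$. It is a monomial times a polynomial in $y$, so it is divisible by $(\xi^r-1)^{2m}$. Its exponents lie in $[\eta+\eta',\eta+\eta'+2rm-1]$, so it vanishes. Every pair $(g(v),g(sv))$ is therefore proportional to $(H,H')$, and $\tilde g$ has rank at most one modulo $p$. This contradiction proves parts (i) and (ii) of Theorem \ref{t-good}.

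\subsection{Normalization}
We use two standard facts \cite{JK}. First, if $p$ exceeds all hook lengths, the Specht modules of the $\lambda^a$ are absolutely irreducible modulo $p$. Hence all stable lattices in $W^\lambda$ are proportional. Second, the standard polytabloids are unitriangular with respect to the standard tabloids. So the coordinates along the standard $e_T$ identify the stable lattice $W^\lambda\cap\bigoplus Re_I$ with a free $R$-module, and the orthogonal projections of the standard $e_T$ form a basis of the dual stable lattice.

It follows that $(\Psi_{T',T})$ is the matrix of $\Psi$ in bases of two stable lattices. If the reduction is good, it is therefore $p^\nu$ times a matrix over $R[z]$ whose determinant is a unit multiple of $\Delta$. Each $\pm C_S$ is a coefficient of an entry, so $v_p(C_S)\ge\nu$. By \eqref{det} the average of the $v_p(C_S)$ is $\nu$. Hence all of them equal $\nu$, which proves Theorem \ref{t-good}(iii).

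\medskip\noindent{\bf Example.}
For $S_3$ and $\lambda=(2,1)$ the constants are $\binom{3m-1}m$ and $\binom{2m-1}m$, up to sign. For $m=4$ they are $330$ and $35$. The basis of \cite{FV2} vanishes modulo $5$, but becomes a fundamental system after division by $5$. Modulo $7$ or $11$, no choice of basis gives a fundamental system.

\section{Quasi-invariants in characteristic $p$}
Let $r=1$ and $p>N\ge3$. We recall the answer in characteristic zero \cite{FV1,BEG}. The multiplicity of $W^\lambda\otimes\mathrm{sgn}$ in $Q_m(\C)$ has generating function
\begin{equation}\label{char0}
t^{d(\lambda)}s_{\lambda'}(1,t,t^2,\dots)=t^{d(\lambda)}\sum_\nu t^{|\nu|}.
\end{equation}
Here $\lambda'$ is the transposed diagram, and $\nu$ runs over the fillings of $\lambda$ by non-negative integers that increase strictly along rows and weakly down columns. The quasi-invariants over $\Z_{(p)}$ form a saturated submodule of the polynomial ring. So in each degree the multiplicity in $Q_m(\F_p)$ is at least the one in \eqref{char0}.

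\subsection{Quasi-invariants of low degree}
Suppose that \eqref{RX} holds, and put $D=\binom N2$. We use Frobenius powers, as Ren and Xu did for the type $(N-1,1)$, but we also need the transposed type. By \eqref{char0}, the types $(N-1,1)$ and $(2,1^{N-2})$ first occur in $Q_m(\C)$ in the degrees
\[
mN+1\quad\text{and}\quad(2m+1)D-(mN+N-1).
\]
The same formulas hold with $l$ in place of $m$, including $l=0$.

If $2m+1\le q(2l+1)$, take a non-zero $f\in Q_l(\F_p)$ of the first type and of degree $lN+1$. Then $f^q\in Q_m(\F_p)$ has the same type, and its degree is $q(lN+1)\le mN$.

Otherwise take a non-zero $f\in Q_l(\F_p)$ of the second type and of degree $(2l+1)D-(lN+N-1)$. Since $q$ is odd, the exponent in
\[
f^q\prod_{i<j}(z_i-z_j)^{2m+1-q(2l+1)}
\]
is even. This polynomial lies in $Q_m(\F_p)$ and has the second type. Its degree is
\[
(2m+1)D-q(lN+N-1)\le(2m+1)D-(m+1)N .
\]
In both cases a type occurs earlier than in characteristic zero, so the Hilbert series differ.

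\subsection{A real parameter}
From now on suppose that \eqref{RX} has no solution. We claim that there is $x\in(m,m+1)$, with exact denominator $N$, such that
\begin{equation}\label{x}
\operatorname{dist}(x/q,\Z)\le1/N\quad\text{for all }q.
\end{equation}
For a given $q$, the set of real $x$ violating the inequality is a union of open intervals. These intervals and the gaps between them all have length greater than $1$. Their endpoints lie in $\frac qN\Z$ and have exact denominator $N$. By assumption, none of the intervals contains $[m,m+1]$. So the inequality holds either on all of $[m,m+1]$, or on the closed part of it to one side of a single endpoint $x_q$. Two such points $x_q,x_{q'}$ lie in $\frac pN\Z$ and differ by less than $1$, so they coincide. Take $x$ to be this common point, or $x=m+1/N$ if there is none.

The next lemma is an instance of Han's theorem on syzygy gaps. We prove it by Monsky's method \cite{Mo}.

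\begin{lemma}\label{l-han}
Let $2\le d<N$, and let $A$ be an integer with $|A-dx|<1$. If $f,f_1\in\F_p[\xi]$ have degrees less than $m$ and $\xi^Af+f_1\equiv0\bmod(\xi-1)^{2m+1}$, then $f=f_1=0$.
\end{lemma}

\begin{proof}
Otherwise both are non-zero. Regard $\xi^Af$, $\xi^Af+f_1$ and $f_1$ as binary forms of degree $e=A+m-1$. They vanish at the points $0,1,\infty$ respectively, to orders at least
\[
A_0=A,\qquad A_1=2m+1,\qquad A_\infty=A,\qquad\text{where }\textstyle\sum A_j=2e+3.
\]
Since $A\ge2m$, the function $-\xi^Af/f_1$ is not constant. Write it as $\varphi^{q'}$, where $\varphi$ is separable of degree $e'$ and $q'\geq1$ is a power of $p$. Let $n_0,n_1,n_\infty\ge0$ be the orders of vanishing of $\varphi$, $\varphi-1$ and $1/\varphi$ at $0$, $1$ and $\infty$ respectively. The Riemann--Hurwitz formula gives $2e'\ge\sum n_j-1$.

The greatest common divisor of the three forms has degree $e-q'e'$, and it vanishes at $j$ to order at least $A_j-q'n_j$. So $e-q'e'\ge\sum\max(0,A_j-q'n_j)$. This can be rewritten as
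\[
q'\Big(\sum n_j-2e'\Big)\ge3+\sum|A_j-q'n_j|.
\]
Therefore $\sum n_j=2e'+1$ is odd, and $q'>1$. Replacing $A$ by $dx$ and $2m+1$ by $2x$ changes the last sum by less than $3$. With $y=x/q'$ we get
\[
1>|dy-n_0|+|2y-n_1|+|dy-n_\infty|.
\]
Shift $y$ by an integer and change its sign if necessary. By \eqref{x} we may then assume that $0\le y\le1/N$, the $n_j$ still being integers with odd sum. If $n_0\ne n_\infty$, the right side is at least $1$. If $n_0=n_\infty$, then $n_1$ is odd. Since $y\le dy\le1-y$, the right side is then at least $(1-2y)+2y=1$. Both cases are impossible.
\end{proof}

\subsection{Counting leading terms}
The modules $\Lambda/p\Lambda$, for $R=\Z_{(p)}$, are the irreducible representations of $S_N$ over $\F_p$. A homomorphism from $(\Lambda/p\Lambda)\otimes\mathrm{sgn}$ to $Q_m(\F_p)$ is a linear map $F\colon\Lambda\to\F_p[z]$ with two properties. For each transposition $s=s_{ij}$ we have $(Fv)(sz)=-(Fsv)(z)$. If $sv=v$, then $Fv$ is divisible by $(z_i-z_j)^{2m+1}$.

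Let $F\ne0$ be homogeneous. For a term $(T,e)$ with excess $u$, put
\[
\omega_i=u_i-(x-m)c(b_i).
\]
Consecutive entries of $T$ have contents differing by a non-zero integer less than $N$ in absolute value. So $\omega_i\ne\omega_{i+1}$. We claim that a term maximizing $\sum i\omega_i$ has
\begin{equation}\label{incr}
\omega_1<\dots<\omega_N .
\end{equation}

Suppose instead that $\omega_i>\omega_{i+1}$. Let $g$ be the coefficient of $\prod_{l\ne i,i+1}z_l^{e_l}$ in $F|_E$, and let $n'$ be its degree. All terms of $g$ have the same $\omega_i+\omega_{i+1}$, and ours has the least $\omega_i$. So every term of $g$ has $\omega_i>\omega_{i+1}$.

If $b,b'$ are in the same column, then $g(v_T)$ is symmetric. It has a term with $u_i\le u_{i+1}$, and for this term $\omega_i<\omega_{i+1}$. If they are in the same row, then $g(v_T)$ is antisymmetric and divisible by $(z_i-z_{i+1})^{2m+1}$. It has a term with $e_{i+1}-e_i\ge2m+1$, that is, with $u_{i+1}\ge u_i+1$. Again $\omega_i<\omega_{i+1}$. Both cases are contradictory.

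In the remaining case, name the tableaux so that $d=c(b)-c(b')>0$. The inequality $\omega_i>\omega_{i+1}$ reads $2e_i>n'-m+dx$ for $T$, and $2e_i>n'-m-dx$ for $T'$. Let $\eta$ and $\eta'$ be the least integers $e_i$ satisfying these two inequalities. Then $|\eta-\eta'-dx|<1$ and $n'-\eta-\eta'<m$. The polynomials $g(v_T)$ and $-g(sv_T)$ are mirror images of each other. So the exponents of $z_i$ in them lie in $[\eta,n'-\eta']$ and $[\eta',n'-\eta]$ respectively. Also $g(v_T)+g(sv_T)$ is divisible by $(z_i-z_{i+1})^{2m+1}$. Lemma \ref{l-han} with $A=\eta-\eta'$ gives $g=0$, a contradiction. This proves \eqref{incr}.

It follows that $F$ is determined by its coefficients at the pairs $(T,e)$ satisfying \eqref{incr}. To such a pair attach the filling $\nu(b_i)=u_i$, for which $|\nu|=\deg F-d(\lambda)$. Its corner entry is $e_1\ge0$. By \eqref{incr}, it increases by more than $x-m>0$ at each step along a row, and by more than $m-x>-1$ at each step down a column. So $\nu$ is one of the fillings in \eqref{char0}. The filling determines the pair, because $T$ lists the boxes in increasing order of $\nu(b)-(x-m)c(b)$. (Tableaux are sorted in a similar way for vector-valued Jack polynomials \cite{DG}.)

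Hence every multiplicity in $Q_m(\F_p)$ is at most the one in \eqref{char0}, and the two Hilbert series agree. This completes the proof of Theorem \ref{t-RX}.

\medskip\noindent{\bf Example.}
For $N=m=4$ and $p=7$, the polynomial
\[
\prod_{i<j\le3}(z_i-z_j)^7\prod_{i<j\le4}(z_i-z_j)^2
\]
is a quasi-invariant of type $(2,1,1)$ and degree $33$. In characteristic zero this type first occurs in degree $35$.

\end{document}
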